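\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ep}{\epsilon}
\newcommand{\sep}{\sqrt{\epsilon}}

\begin{document}

\title[The Chow--Robbins game for almost every lead]{Approximation of the Chow--Robbins game by free boundary problems: the optimal rule for almost every lead}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when to stop in the Chow--Robbins coin-tossing game, for all leads outside a set of density zero. If heads lead by $m$ after $n$ tosses and $m$ is not exceptional, then stopping is optimal exactly when
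\[
n\le \frac{(m+\frac12)^2}{\alpha^2}+\frac{4\zeta(-\frac12)}{\alpha\sqrt\pi}\sqrt{m+\tfrac12}+\frac7{12},
\]
where $\alpha$ is the Shepp--Walker constant. For every large $m$ this rule is correct except for at most one $n$. The best earlier estimate located the threshold up to $O(m^{5/12})$ tosses. The proof uses upper and lower solutions with an oscillating boundary layer term, followed by a comparison with an exactly solvable problem.

\bigskip
\noindent{\bf Key words:} Chow--Robbins game, optimal stopping, free boundary, upper and lower solutions.

\noindent{\bf MSC2020 subject classifications:} 60G40, 60G50, 35R35.
\end{abstract}

\section{Introduction}

The optimal stopping problem
\begin{equation}\label{V}
V(n,x)=\sup_\tau\E\,\frac{x+S_\tau}{n+\tau},\qquad n\ge1,\ x\in\R,
\end{equation}
goes back to Chow and Robbins \cite{CR}. Here $S_j$ is the simple symmetric random walk with $S_0=0$, and $\tau\ge0$ runs over its finite stopping times. It describes a player who tosses a fair coin for as long as she likes and then receives the proportion of heads; $n$ is the number of tosses so far and $x$ is the lead of heads over tails. An optimal rule exists, and there are real numbers $\beta_n$ such that one should stop if $x>\beta_n$ and continue if $x<\beta_n$; see \cite{CR,Dv}. To find this rule explicitly has remained an open problem since 1965 (see \cite{MZ,HW}).

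If the walk is replaced by Brownian motion, \eqref{V} becomes a free boundary problem for the heat equation. Shepp \cite{Sh} and Walker \cite{Wa} showed that its free boundary is $x=\alpha\sqrt n$, where $\alpha=0.8399\ldots$ solves
\begin{equation}\label{alpha}
(1-\alpha^2)\int_0^\infty e^{\lambda\alpha-\lambda^2/2}\,d\lambda=\alpha,
\end{equation}
and that $\beta_n\sim\alpha\sqrt n$. Lai, Yao and AitSahlia \cite{LYA} improved this to $\beta_n=\alpha\sqrt n-\frac12+o(1)$. Finitely many positions were decided by rigorous computation in \cite{HW} and \cite{CF}, and the data in \cite{CF} suggested a further term of order $n^{-1/4}$. This was confirmed by Elton \cite{El}, whose estimate
\begin{equation}\label{elton}
\beta_n=\alpha\sqrt n-\frac12+c_*n^{-1/4}+O(n^{-7/24}),\qquad c_*:=-2\zeta(-\tfrac12)\sqrt{\alpha/\pi},
\end{equation}
is the sharpest known to us. Here $\zeta$ is Riemann's zeta function.

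Estimate \eqref{elton} gives $\lceil\beta_n\rceil$ for almost all $n$. However, this integer is constant over stretches of length comparable to $\sqrt n$, and the strategy is determined by where these stretches end. In other words, one needs the last time at which to stop with a given lead $m$. Estimate \eqref{elton} leaves this time uncertain by $O(m^{5/12})$ tosses, so it does not determine it for any large $m$. For that purpose $\beta_n$ must be known up to $o(n^{-1/2})$. Our first result reaches this precision.

\begin{theorem}\label{th1}
As $n\to\infty$,
\[
\beta_n=\alpha\sqrt n-\frac12+c_*n^{-1/4}-\frac{7\alpha}{24}\,n^{-1/2}+O(n^{-5/9}).
\]
\end{theorem}

To express the resulting strategy, put
\begin{equation}\label{tm}
t_m:=\frac{(m+\frac12)^2}{\alpha^2}+\frac{4\zeta(-\frac12)}{\alpha\sqrt\pi}\sqrt{m+\tfrac12}+\frac7{12}.
\end{equation}

\begin{theorem}\label{th2}
{\rm(i)} There is $C>0$ such that, for every large integer $m$, stopping at $(n,m)$ is strictly optimal if $n\le t_m-Cm^{-1/9}$, and continuing is strictly optimal if $n\ge t_m+Cm^{-1/9}$.

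{\rm(ii)} All but $O(X^{11/12})$ of the positive integers $m\le X$ have the following property: for every $n\ge1$, it is optimal to stop at $(n,m)$ if and only if $n\le t_m$.
\end{theorem}

\begin{remark}\label{rm1}{\rm
The constant $\frac7{12}$ cannot be dropped. The rule given by the three explicit terms of \eqref{elton} makes a wrong decision, at a position of the actual game, for a set of leads of density $\frac7{24}$. This is shown in Section 5.}
\end{remark}

\begin{remark}{\rm
We do not obtain a formula valid for every lead. If $m$ is small, or $t_m$ lies within $Cm^{-1/9}$ of an integer, our results leave a decision open. The exponents $\frac59$ and $\frac{11}{12}$ are not claimed to be optimal.}
\end{remark}

Our starting point is the method by which Du and Ni \cite{DN} compare a Stefan type problem with a free boundary problem driven by a convolution operator of short range. They prolong the local solution beyond its free boundary, so that the convolution can be expanded by Taylor's formula, and add small terms to turn it into upper and lower solutions of the nonlocal problem. In \cite[Section 5]{DN} one of these terms is a boundary layer. We apply this idea to the two-point kernel $\frac12(\delta_1+\delta_{-1})$. The lattice forces our layer term to oscillate and to extend over about $n^{1/4}$ sites. The resulting bounds then serve as terminal data in a comparison with a problem whose free boundary is a straight line.

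That problem is solved by the averaging method of Darling, Liggett and Taylor \cite{DLT} and Novikov and Shiryaev \cite{NS}. To expand its threshold we combine Spitzer's identity with Euler--Maclaurin summation, as was done for Gaussian walks in \cite{JvL}. First passage probabilities of the walk, in the form of Catalan numbers, are also central in \cite{El}.

Section 2 contains the auxiliary results and closes with an outline of the argument. Theorems \ref{th1} and \ref{th2} are proved in Sections 3 and 4, and Section 5 justifies Remark \ref{rm1}.

\section{Preparations}

Throughout, $n$ is large, $\ep>0$ is small, and $c,C$ are positive constants independent of both. Set
\[
b_n:=\alpha\sqrt n,\qquad \ep_n:=b_{n+1}-b_n=\frac{\alpha}{2\sqrt n}+O(n^{-3/2}),\qquad \kappa_n:=\alpha n^{-3/2},
\]
and, for $p\ge0$,
\[
J_p(s):=(1-\alpha^2)\int_0^\infty\lambda^pe^{\lambda s-\lambda^2/2}\,d\lambda .
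\]
Then $J_p'=J_{p+1}$, $J_1=1-\alpha^2+sJ_0$, and $J_{p+1}=sJ_p+pJ_{p-1}$ for $p\ge1$. By \eqref{alpha}, the values of $J_0,\dots,J_5$ at $s=\alpha$ are
\begin{equation}\label{Jval}
\alpha,\quad 1,\quad 2\alpha,\quad 2\alpha^2+2,\quad 2\alpha^3+8\alpha,\quad 2\alpha^4+16\alpha^2+8.
\end{equation}

By \cite{Sh}, the value $V^B$ of the Brownian problem is $n^{-1/2}J_0(x/\sqrt n)$ for $x\le b_n$ and $x/n$ for $x\ge b_n$. We shall use the bound of Christensen and Fischer \cite{CF},
\begin{equation}\label{VB}
0\le V(n,x)\le V^B(n,x)\qquad(n\ge1,\ x\in\R).
\end{equation}
(As in \cite{El}, it can be seen by embedding the walk in Brownian motion. The $j$th embedding time has mean $j$ and is independent of the walk. By recurrence, only rules with $x+S_\tau\ge0$ need be considered, and then Jensen's inequality applies.)

The dynamic programming equation is $V(n,x)=x/n+D(n,x)_+$, where
\[
D(n,x):=\tfrac12V(n+1,x+1)+\tfrac12V(n+1,x-1)-x/n .
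\]
Since $V(n+1,\cdot)$ is a supremum of affine functions with slopes in $(0,\frac1{n+1}]$, the function $D(n,\cdot)$ is continuous and strictly decreasing. Its zero is $\beta_n$, and \eqref{VB} gives $\beta_n\le b_n$.

From now on we mostly use the coordinate $y=x-b_n$, keeping the same letters for functions. One step of the walk, and its version with a constant slope, are
\begin{align*}
Pw(n,y)&:=\tfrac12w(n+1,y+1-\ep_n)+\tfrac12w(n+1,y-1-\ep_n),\\
P_\ep w(y)&:=\tfrac12w(y+1-\ep)+\tfrac12w(y-1-\ep).
\end{align*}

We first prolong $V^B$ beyond its free boundary and adapt it to the walk. For $x<n$ let
\[
A_p:=(1-\alpha^2)\int_0^\infty\frac{\lambda^pe^{\lambda x}}{\cosh^n\lambda}\,d\lambda,\qquad A:=A_0-\frac{9+2\alpha^2}{24}A_2 .
\]
Clearly $PA_p=A_p$. Hence $U:=V-A$ and $\Lambda:=A-x/n$ satisfy
\begin{equation}\label{U}
U=\max\{-\Lambda,PU\},\qquad D=PU+\Lambda .
\end{equation}
We also write
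\[
f(y):=\tfrac1{12}-y^2,\qquad q(y):=y\big(y^2-\tfrac14\big).
\]

\begin{lemma}\label{lemA}
{\rm(i)} For each $p\ge0$, uniformly for $s:=x/\sqrt n\le2$,
\[
A_p=n^{-(p+1)/2}\Big[J_p(s)+\frac{J_{p+4}(s)}{12n}+O(n^{-2})\Big].
\]
{\rm(ii)} For $y$ in any bounded set,
\[
\frac{\Lambda(n,y)}{\kappa_n}=-f\Big(y+\frac{\ep_n}2\Big)+\frac{1+\alpha^2}{3\alpha\sqrt n}\,q(y)+O(\ep_n^2).
\]
{\rm(iii)} There is $R\ge2$ such that $\Lambda(n,y)\ge\kappa_n$ for $y\le-R$.
\end{lemma}

\begin{proof}
(i) For $\lambda=t/\sqrt n\le\frac12$ we have
\[
\cosh^{-n}\lambda=e^{-t^2/2}\Big[1+\frac{t^4}{12n}+O\big(n^{-2}(t^6+t^8)e^{t^2/4}\big)\Big].
\]
The range $\lambda\ge\frac12$, where $\log\cosh\lambda\ge c\lambda$, contributes an exponentially small amount.

(ii) By (i), $\Lambda=n^{-1/2}(J_0(s)-s)+n^{-3/2}K(s)+O(n^{-5/2})$, where $K:=\frac1{12}J_4-\frac{9+2\alpha^2}{24}J_2$. From \eqref{Jval}, $K(\alpha)=-\frac\alpha{12}$ and $K'(\alpha)=\frac{5\alpha^2-1}{12}$. Expanding at $s=\alpha+y/\sqrt n$ gives
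\[
\frac\Lambda{\kappa_n}=y^2-\frac1{12}+\frac{1+\alpha^2}{3\alpha\sqrt n}\,y^3+\frac{5\alpha^2-1}{12\alpha\sqrt n}\,y+O(n^{-1}).
\]
After substituting $y^3=q(y)+y/4$, the coefficient of $y$ becomes $\alpha/(2\sqrt n)$.

(iii) As $\cosh\lambda\le e^{\lambda^2/2}$, we have $A_0-x/n\ge n^{-1/2}(J_0(s)-s)$. The right side is decreasing for $s\le\alpha$ and equals $\kappa_n(R^2+o(1))$ at $y=-R$. Since $A_2\le C\kappa_n$ for $y\le0$, it suffices to take $R$ large.
\end{proof}

Lemma \ref{lemA} suggests a model for \eqref{U}, with $P_\ep$ in place of $P$ and $f$ in place of $-\Lambda$. Its solution will be expressed through
\[
M:=\sup_{j\ge0}(S_j-\ep j),\qquad \rho_\ep:=\sqrt{\operatorname{Var}M+\tfrac1{12}},\qquad z_\ep:=\E M-\rho_\ep .
\]

\begin{lemma}\label{lemM}
As $\ep\to0$, $\rho_\ep=\frac1{2\ep}+O(\ep)$ and
\[
z_\ep=-\frac12-2\sqrt{\frac2\pi}\,\zeta(-\tfrac12)\sep-\frac\ep{12}+O(\ep^{3/2}).
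\]
\end{lemma}

\begin{proof}
Let $T_k$ be the first time that $S_j=k$. Then $k-\ep T_k$, $k\ge0$, is a random walk with supremum $M$. By Spitzer's identity \cite{Sp}, the $i$th cumulant of $M$ is $\sum_{k\ge1}k^{-1}\E(k-\ep T_k)_+^i$. With $F(k,t):=\E(t-T_k)_+$ this gives
\begin{equation}\label{spitzer}
\E M=\sum_{k\ge1}\frac\ep kF(k,k/\ep),\qquad \operatorname{Var}M=\sum_{k\ge1}\frac{2\ep^2}k\int_0^{k/\ep}F(k,t)\,dt .
\end{equation}
Let $N$ be a standard normal variable with density $\phi$, and put
\[
\psi_0(v):=2\E(N-v)_+^2,\qquad \psi_1(v):=\tfrac23\E(N-v)_+^4 .
\]

{\bf Step 1:} We prove that, for integers $k\ge1$ and real $t\ge1$,
\begin{equation}\label{F}
F(k,t)=t\psi_0(v)-\tfrac13v\phi(v)+O(kt^{-3/2}),\qquad v:=k/\sqrt t .
\end{equation}

Let $t$ first be an integer. By reflection,
\[
\Prob(T_k\le j)=2\Prob(S_j>k)+\Prob(S_j=k)=2\E(S_{j+1}-k)_+^2-2\E(S_j-k)_+^2 .
\]
Summing over $j<t$ yields $F(k,t)=2\E(S_t-k)_+^2$. Now use
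\[
2r_+^2=r^2+\frac4\pi\int_0^\infty\frac{r\omega-\sin r\omega}{\omega^3}\,d\omega
\]
with $r=S_t-k$ and with $r=\sqrt tN-k$. Subtracting the expectations, we get
\[
F(k,t)-t\psi_0(v)=\frac4\pi\int_0^\infty\frac{\sin k\omega}{\omega^3}\big(\cos^t\omega-e^{-t\omega^2/2}\big)\,d\omega .
\]
On $(0,\frac\pi2]$,
\[
\cos^t\omega-e^{-t\omega^2/2}=\Big[-\frac{t\omega^4}{12}+O(t\omega^6+t^2\omega^8)\Big]e^{-t\omega^2/2}.
\]
The first term, integrated over $(0,\infty)$, contributes $-\frac13v\phi(v)$. The remainder contributes $O(kt^{-3/2})$, because $|\sin k\omega|\le k\omega$. The Gaussian tails beyond $\frac\pi2$ are exponentially small in $t$. Finally, for $l\ge1$, the integral of $\omega^{-3}\sin k\omega\cos^t\omega$ over $|\omega-\pi l|\le\frac\pi2$ equals, by oddness,
\[
\pm\int_{-\pi/2}^{\pi/2}\sin k\omega\,\cos^t\omega\,\big[(\pi l+\omega)^{-3}-(\pi l)^{-3}\big]\,d\omega=O(kl^{-4}t^{-3/2}).
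\]
This proves \eqref{F} for integer $t$. Between integers $F(k,\cdot)$ is affine, while the second $t$-derivative of $t\psi_0(v)-\frac13v\phi(v)$ is $O(kt^{-3/2})$. So \eqref{F} holds for all $t\ge1$.

{\bf Step 2:} We expand $\E M$.

If $\psi$ is smooth on $[0,\infty)$ with rapidly decreasing derivatives, the Euler--Maclaurin formula for half-integer powers (see \cite{Za}) reads
\begin{equation}\label{EM}
\sum_{k\ge1}\psi(\sqrt{k\ep})=\frac2\ep\int_0^\infty v\psi(v)\,dv+\sum_{j=0}^2\frac{\psi^{(j)}(0)}{j!}\zeta(-\tfrac j2)\ep^{j/2}+O(\ep^{3/2}).
\end{equation}
Recall that $\zeta(0)=-\frac12$ and $\zeta(-1)=-\frac1{12}$. By \eqref{spitzer} and \eqref{F},
\[
\E M=\sum_{k\ge1}\psi_0(\sqrt{k\ep})-\frac{\ep^2}3\sum_{k\ge1}\frac{\phi(\sqrt{k\ep})}{\sqrt{k\ep}}+O(\ep^{5/2}).
\]
We have $\psi_0(v)=1-2\sqrt{2/\pi}\,v+v^2+O(v^3)$ and $2\int_0^\infty v\psi_0=\frac13\E N_+^4=\frac12$. The second sum is $\ep^{-1}(1+O(\sep))$, by comparison with an integral. Hence
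\begin{equation}\label{mean}
\E M=\frac1{2\ep}-\frac12-2\sqrt{\frac2\pi}\,\zeta(-\tfrac12)\sep-\frac\ep{12}-\frac\ep3+O(\ep^{3/2}).
\end{equation}

{\bf Step 3:} We expand $\operatorname{Var}M$.

Integrate \eqref{F} in $t$, noting that all terms are bounded for $t\le1$. This gives
\[
\frac{2\ep^2}k\int_0^{k/\ep}F(k,t)\,dt=k\psi_1(\sqrt{k\ep})-\frac43\ep\chi(k\ep)+O(\ep^2),
\]
where $\chi(r):=r\int_{\sqrt r}^\infty v^{-2}\phi(v)\,dv$. We use this for $k\le\ep^{-3/2}$, with total error $O(\sep)$. For larger $k$, both the left side and the two main terms have exponentially small sums, since $\Prob(T_k\le k/\ep)\le e^{-k\ep/2}$.

We have $\psi_1(0)=1$ and $2\int_0^\infty v^3\psi_1=\frac1{210}\E N_+^8=\frac14$. So \eqref{EM}, applied to $v^2\psi_1(v)$, gives
\[
\sum_{k\ge1}k\psi_1(\sqrt{k\ep})=\frac1{4\ep^2}-\frac1{12}+O(\sep).
\]
The function $\chi$ has bounded variation and integral $\frac14$, so $\ep\sum_k\chi(k\ep)=\frac14+O(\ep)$. Therefore $\rho_\ep^2=\frac1{4\ep^2}-\frac13+O(\sep)$, that is,
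\[
\rho_\ep=\frac1{2\ep}-\frac\ep3+O(\ep^{3/2}).
\]
Subtracting this from \eqref{mean} completes the proof.
\end{proof}

Define
\[
Q(y):=\rho_\ep^2-(y-\E M)^2,\qquad Q^*:=Q\,\mathbf 1_{[z_\ep,\infty)},\qquad u_\ep(y):=\E Q^*(y+M).
\]

\begin{lemma}\label{lemu}
The function $u_\ep$ is bounded on $(-\infty,3]$ and tends to $0$ at $-\infty$. For $y\le2$ it satisfies $u_\ep=\max\{f,P_\ep u_\ep\}$, with $u_\ep=f$ for $y\ge z_\ep$ and $u_\ep=P_\ep u_\ep$ for $y<z_\ep$. Moreover, for $0<\eta<1$,
\begin{equation}\label{sign}
(P_\ep u_\ep-f)(z_\ep-\eta)\ge\frac\eta{16},\qquad (P_\ep u_\ep-f)(z_\ep+\eta)\le-\frac\eta{16}.
\end{equation}
\end{lemma}

\begin{proof}
The first assertion follows from $\E M^2<\infty$. The polynomial $Q$ is negative on $(-\infty,z_\ep)$, vanishes at $z_\ep$, increases on $(-\infty,2]$, and satisfies $\E Q(y+M)=f(y)$. Thus
\begin{equation}\label{u1}
u_\ep(y)-f(y)=\E\big[\,|Q(y+M)|\,;\ y+M<z_\ep\big]\ge0,
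\end{equation}
with equality for $y\ge z_\ep$.

Let $M':=M+\xi$, where $\xi=\pm1-\ep$ is an independent step. Then $M'_+$ has the law of $M$, and $P_\ep u_\ep(y)=\E Q^*(y+M')$. Hence
\begin{equation}\label{u2}
u_\ep(y)-P_\ep u_\ep(y)=\E\big[Q^*(y)-Q^*(y+M');\ M'\le0\big].
\end{equation}
The integrand is nonnegative for $y\le2$ and zero for $y<z_\ep$. This proves the second assertion.

Since $\E M'_-=\E M-\E M'=\ep$ and $M'_-\le2$, we have $\Prob(M=0)\ge\ep/2$, and so $\Prob(M'\le-1)\ge\ep/4$. Also $|Q(z_\ep\pm\eta)|\ge\rho_\ep\eta\ge\eta/(4\ep)$. Restricting \eqref{u1} to $\{M=0\}$ and \eqref{u2} to $\{M'\le-1\}$ gives \eqref{sign}.
\end{proof}

{\bf Strategy:} Upper and lower solutions will show that $U/\kappa_n$ and $u_{\ep_n}$ are both within $O(\sqrt{\ep_n})$ of one explicit layer function. This is not yet precise enough. However, a walk started near the boundary survives $H$ steps only with probability $O(H^{-1/2})$, and for $H\approx\ep_n^{-5/4}$ the curve $b_n$ is nearly straight during these steps. Using the first estimate only at time $H$, we shall compare the two problems with an error $o(\ep_n)$. Then \eqref{sign} locates $\beta_n$.

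{\bf Notations:} $\|y\|$ is the distance from $y$ to $\mathbb Z$. We recall that
\begin{equation}\label{fourier}
\|y\|^2=\frac1{12}+\sum_{l\ne0}a_le^{-2\pi ily},\qquad a_l:=\frac{(-1)^l}{2\pi^2l^2},\qquad \sum_{l\neq0}|a_l|=\frac16 .
\end{equation}

\section{Proof of Theorem \ref{th1}}

The theorem is a consequence of the following comparison.

\begin{proposition}\label{prop}
Let $\ep=\ep_n$ and $|y+\frac12|\le\sep$. Then
\[
\Big|\frac{D(n,y)}{\kappa_n}-(P_\ep u_\ep-f)\Big(y+\frac\ep2\Big)\Big|\le C\ep^{9/8}\log\frac1\ep .
\]
\end{proposition}

{\bf Proof of Theorem \ref{th1}} (assuming Proposition \ref{prop}): Let $\ep=\ep_n$ and $y_\pm:=z_\ep-\frac\ep2\pm\ep^{10/9}$. Since $2\sqrt{2/\pi}\,|\zeta(-\frac12)|=0.33\ldots$, Lemma \ref{lemM} gives $|y_\pm+\frac12|\le\sep$. By \eqref{sign} and Proposition \ref{prop}, $D(n,y_-)>0>D(n,y_+)$ for large $n$. Therefore
\[
\beta_n-b_n=z_\ep-\frac\ep2+O(\ep^{10/9})=-\frac12-2\sqrt{\frac2\pi}\,\zeta(-\tfrac12)\sep-\frac{7\ep}{12}+O(\ep^{10/9}).
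\]
It remains to insert $\ep=\alpha/(2\sqrt n)+O(n^{-3/2})$. \hfill$\Box$

\medskip

Three lemmas are needed for Proposition \ref{prop}. The first concerns the layer function
\[
\Psi_\ep(y):=-\sum_{l\ne0}a_l\,e^{-\ep l^2}e^{(\gamma_l-2\pi il)y},\qquad \gamma_l:=(1-i\operatorname{sgn}l)\sqrt{2\pi|l|\ep}.
\]
It is real, and $|\Psi_\ep|\le\frac16$ for $y\le0$.

\begin{lemma}\label{lemPsi}
For $y$ in any bounded set,
\begin{equation}\label{Psi1}
\Psi_\ep(y)=\tfrac1{12}-\|y\|^2+O(\sep).
\end{equation}
For $y\le2$,
\begin{equation}\label{Psi2}
|\Psi_\ep|+\ep|\partial_\ep\Psi_\ep|+\ep^{-3/2}|P_\ep\Psi_\ep-\Psi_\ep|\le Ce^{\sep\,y},\qquad |\partial_y\Psi_\ep|\le C\log\frac1\ep .
\end{equation}
\end{lemma}

\begin{proof}
Since $|\gamma_l|^2\le4\pi\ep l^2$, any factor $e^{C|\gamma_l|}$ is absorbed by $e^{-\ep l^2/2}$. We also have
\[
\sum l^{-2}|\gamma_l|+\sum l^{-2}(1-e^{-\ep l^2})\le C\sep,\qquad \sum e^{-\ep l^2/2}\le\frac C{\sep},\qquad \sum\frac{e^{-\ep l^2/2}}{|l|}\le C\log\frac1\ep ,
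\]
the sums being over $l\ne0$. The first inequality and \eqref{fourier} give \eqref{Psi1}.

For $y\le0$ we have $(1+|\gamma_ly|)|e^{\gamma_ly}|\le Ce^{\sep\,y}$, because $\operatorname{Re}\gamma_l\ge2\sep$. For $0\le y\le2$ the left side is at most $Ce^{C|\gamma_l|}$. Termwise differentiation now gives the bounds for $\Psi_\ep$, $\partial_\ep\Psi_\ep$ and $\partial_y\Psi_\ep$.

Finally, $\gamma_l^2=-4\pi il\ep$. Hence $P_\ep$ multiplies the $l$th term by
\[
e^{-\ep\gamma_l-\gamma_l^2/2}\cosh\gamma_l=1+O\big((\ep|\gamma_l|+|\gamma_l|^4)e^{|\gamma_l|}\big).
\]
As $l^{-2}|\gamma_l|^4=16\pi^2\ep^2$, summation gives the bound for $P_\ep\Psi_\ep-\Psi_\ep$.
\end{proof}

\begin{lemma}\label{lemBar}
For $y<\frac12$,
\begin{equation}\label{apriori}
\Big|\frac{U(n,y)}{\kappa_n}-\Psi_{\ep_n}(y)\Big|\le C\sqrt{\ep_n},\qquad |u_\ep(y)-\Psi_\ep(y)|\le C\sep .
\end{equation}
Moreover,
\begin{equation}\label{rough}
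-\tfrac12-C\sqrt{\ep_n}\le\beta_n-b_n\le0 .
\end{equation}
\end{lemma}

\begin{proof}
We start with $U$. Put
\[
\Theta:=\kappa_n\Psi_{\ep_n}(y),\qquad \Gamma:=\kappa_n\sqrt{\ep_n}\,e^{\sqrt{\ep_n}\,y/2},\qquad Z:=C_2A_{5/2}-C_1\Gamma .
\]
By Lemma \ref{lemA}(i), $0<A_{5/2}\le C\kappa_n\sqrt{\ep_n}$ for $y\le1$, and $A_{5/2}\ge c\kappa_n\sqrt{\ep_n}$ for $-R\le y\le1$. We show that $\Theta\pm Z$ are upper and lower solutions for suitable constants $C_1,C_2$.

{\bf Step 1:} The inequalities in the interior.

Let $y\le0$. We have $\kappa_{n+1}/\kappa_n=1+O(\ep_n^2)$ and $0\le\ep_n-\ep_{n+1}\le C\ep_n^3$. So \eqref{Psi2} gives $|P\Theta-\Theta|\le C\ep_n\Gamma$. Decreasing $\ep$ increases $e^{\sep\,y'/2}$ when $y'<0$, and therefore
\[
P\Gamma\ge(1-C\ep_n^2)\,e^{-\ep_n^{3/2}/2}\cosh\big(\tfrac12\sqrt{\ep_n}\big)\,\Gamma\ge\Big(1+\frac{\ep_n}{16}\Big)\Gamma .
\]
Since $PA_{5/2}=A_{5/2}$, we can fix $C_1$ so that, for any $C_2$,
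\begin{equation}\label{int}
P(\Theta+Z)\le\Theta+Z,\qquad P(\Theta-Z)\ge\Theta-Z\qquad\mbox{for }y\le0.
\end{equation}

{\bf Step 2:} The inequalities involving the obstacle.

By Lemma \ref{lemA}(ii) and \eqref{Psi1},
\begin{equation}\label{near}
\Theta+\Lambda=\kappa_n\big[y^2-\|y\|^2+O(\sqrt{\ep_n})\big]\qquad\mbox{for }-R\le y\le1 .
\end{equation}
Note that $y^2\ge\|y\|^2$, with equality for $|y|\le\frac12$. Hence we can fix $C_2$ so that
\begin{equation}\label{obs}
\Theta+Z\ge-\Lambda\quad\mbox{for }y\le1,\qquad \Theta-Z\le-\Lambda\quad\mbox{for }|y|\le\tfrac12 .
\end{equation}
For $y\le-R$, the first inequality follows from Lemma \ref{lemA}(iii) and $\Theta+Z\ge-\kappa_n(\frac16+C_1\sqrt{\ep_n})$.

{\bf Step 3:} Comparison.

Let $d_+:=(U-\Theta-Z)_+$ and $d_-:=(\Theta-Z-U)_+$. We use \eqref{U}, \eqref{int}, \eqref{obs}, and the fact that $U=-\Lambda$ for $y\ge0$. They give
\begin{align*}
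&d_+\le Pd_+\ \mbox{ for }y<0,&& d_+=0\ \mbox{ for }0\le y<1,\\
&d_-\le Pd_-\ \mbox{ for }y<-\tfrac12,&& d_-=0\ \mbox{ for }-\tfrac12\le y<\tfrac12 .
\end{align*}
An upward step has length less than $1$, so the walk cannot jump over either strip. By \eqref{VB} and Lemma \ref{lemA}(i), $\sup_{y<1}d_\pm(n,y)\to0$ as $n\to\infty$. Iterating the inequalities, we obtain $d_\pm=0$ for $y<\frac12$. This is the first estimate in \eqref{apriori}.

Together with \eqref{near}, it gives $V-x/n=U+\Lambda\ge\kappa_n(-2y-1-C\sqrt{\ep_n})$ for $-1\le y\le-\frac12$. This proves \eqref{rough}.

For $u_\ep$, repeat the three steps with $(U,\Lambda,P,\kappa_n,\ep_n,A_{5/2})$ replaced by $(u_\ep,-f,P_\ep,1,\ep,\sep)$, using Lemma \ref{lemu} and $z_\ep<0$. Only the end of Step 3 changes. The functions $d_\pm$ are now bounded and vanish for all sufficiently negative $y$, while $S_j-\ep j\to-\infty$ almost surely. So the iteration again gives $d_\pm=0$.
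\end{proof}

\begin{lemma}\label{lemTail}
Let $\sigma:=\inf\{j: S_j-\ep j\ge1\}$. Then $\Prob(\sigma>j)\le Cj^{-1/2}$ for $1\le j\le\ep^{-2}$.
\end{lemma}

\begin{proof}
Let $\gamma>0$ solve $\cosh\gamma=e^{\ep\gamma}$, so that $\gamma\le C\ep$. Put $Y_j:=S_j-\ep j$ and $g(y):=\gamma^{-1}(1-e^{\gamma(y-2)})$. Then $g(Y_{j\wedge\sigma})$ is a nonnegative martingale, whence $\E[g_+(Y_j);\sigma>j]\le g(0)\le2$. Both $g_+(Y_j)$ and $\mathbf 1_{\{\sigma>j\}}$ are nonincreasing functions of the independent steps. By Harris's correlation inequality, $\Prob(\sigma>j)\,\E g_+(Y_j)\le2$. Finally,
\[
\E g_+(Y_j)\ge\Prob\big(S_j\le-\tfrac12\sqrt j\big)\,g\big(-\tfrac12\sqrt j\big)\ge c\sqrt j\qquad\mbox{for }j\le\ep^{-2}.\qedhere
\]
\end{proof}

{\bf Proof of Proposition \ref{prop}:} Write $\kappa=\kappa_n$ and $H:=\lfloor\ep^{-5/4}\rfloor$. We follow one walk in the coordinates of both problems:
\[
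y_j:=y+S_j-(b_{n+j}-b_n),\qquad \hat y_j:=y+\frac\ep2+S_j-\ep j .
\]
For $0\le j\le H$,
\begin{equation}\label{coord}
\hat y_j-y_j=\frac\ep2+O(\ep^3j^2)=O(\sep),\qquad \frac{\kappa_{n+j}}\kappa=1+O(\ep^2j),\qquad \ep_{n+j}=\ep+O(\ep^3j).
\end{equation}
Let
\[
\tau:=\inf\{j\ge1: y_j\ge\beta_{n+j}-b_{n+j}\},\qquad \hat\tau:=\inf\{j\ge1:\hat y_j\ge z_\ep\},
\]
and let $\nu$ denote either of these times. By concavity, $b_{n+j}-b_n\le\ep j$, so $\nu\le\sigma$. Lemma \ref{lemTail} yields
\begin{equation}\label{mom}
\Prob(\nu>H)\le CH^{-1/2},\qquad \E(\nu\wedge H)\le CH^{1/2},\qquad \E(\nu\wedge H)^2\le CH^{3/2}.
\end{equation}
Up to time $\nu\wedge H$ both coordinates stay below $2$. Define
\[
e_j:=-\frac{\Lambda(n+j,y_j)}\kappa-f(\hat y_j),\qquad \Delta:=\frac{U(n+H,y_H)}\kappa-u_\ep(\hat y_H),
\]
\[
I(\nu):=\E[e_\nu;\ \nu\le H]+\E[\Delta;\ \nu>H].
\]

From time $1$ until time $\tau\wedge H$, the process $U(n+j,y_j)$ is a martingale, and it equals $-\Lambda(n+j,y_j)$ at $j=\tau$. Meanwhile $u_\ep(\hat y_j)$ is a supermartingale dominating $f(\hat y_j)$. With $\hat\tau$ the two problems exchange roles. Optional stopping therefore gives
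\begin{equation}\label{sandwich}
I(\hat\tau)\le\frac{PU(n,y)}\kappa-P_\ep u_\ep(\hat y_0)\le I(\tau).
\end{equation}

{\bf Claim 1.} $\E[|e_\nu|;\ \nu\le H]\le C\ep^{9/8}$ and $|e_0|\le C\ep^{3/2}$.

If $j\le H$ and $|y_j|\le2$, then Lemma \ref{lemA}(ii) and \eqref{coord} give
\begin{equation}\label{ej}
|e_j|\le C\big[\ep|q(y_j)|+\ep^2(1+j)+\ep^3j^2\big].
\end{equation}
Since $q(\pm\frac12)=0$, the bound for $e_0$ follows.

On $\{\nu\le H\}$ we have $-\frac12-C\sep\le y_\nu\le1$, by \eqref{rough}, \eqref{coord} and Lemma \ref{lemM}. In particular $S_\nu\ge0$. Suppose that $T_1\le1/(4\ep)$. Then both coordinates are positive at time $T_1$, so $\nu\le T_1$. Either $S_\nu=0$, in which case $|y_\nu+\frac12|\le C\sep$, or $\nu=T_1$, in which case $|y_\nu-\frac12|\le\sep+\ep T_1$. Thus, whatever the value of $T_1$,
\[
|q(y_\nu)|\le C\big(\sep+\min\{\ep T_1,1\}\big)\qquad\mbox{on }\{\nu\le H\}.
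\]
As $\Prob(T_1>j)\le Cj^{-1/2}$, the right side has expectation $O(\sep)$. Now \eqref{ej} and \eqref{mom} give
\[
\E[|e_\nu|;\ \nu\le H]\le C\big(\ep^{3/2}+\ep^2H^{1/2}+\ep^3H^{3/2}\big)\le C\ep^{9/8}.
\]

{\bf Claim 2.} $\E[|\Delta|;\ \nu>H]\le C\ep^{9/8}\log\frac1\ep$.

On $\{\nu>H\}$ both $y_H$ and $\hat y_H$ are less than $\frac12$. By \eqref{apriori}, \eqref{Psi2} and \eqref{coord},
\[
|\Delta|\le|\Psi_{\ep_{n+H}}(y_H)-\Psi_\ep(\hat y_H)|+C(\sep+\ep^2H)\le C\sep\,\log\frac1\ep .
\]
Since $\Prob(\nu>H)\le C\ep^{5/8}$, the claim follows.

By \eqref{U}, the difference to be estimated in the proposition is the middle term of \eqref{sandwich} minus $e_0$. The two claims complete the proof. \hfill$\Box$

\section{Proof of Theorem \ref{th2}}

Let
\[
B(t):=\alpha\sqrt t-\frac12+c_*t^{-1/4}-\frac{7\alpha}{24}t^{-1/2}.
\]
With $\ell:=m+\frac12$, definition \eqref{tm} gives
\begin{gather*}
\alpha\sqrt{t_m}=\ell+\frac{2\alpha\zeta(-\frac12)}{\sqrt{\pi\ell}}+\frac{7\alpha^2}{24\ell}+O(\ell^{-2}),\\
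c_*t_m^{-1/4}=-\frac{2\alpha\zeta(-\frac12)}{\sqrt{\pi\ell}}+O(\ell^{-2}),\qquad t_m^{-1/2}=\frac\alpha\ell+O(\ell^{-2}).
\end{gather*}
Hence $B(t_m)=m+O(m^{-2})$.

(i) If $n\le m^2$, then $\beta_n\le\alpha\sqrt n<m$, and also $n<t_m-1$ for large $m$. If $n>m^2$, Theorem \ref{th1} gives $|\beta_n-B(n)|\le Cm^{-10/9}$. The function $B$ is increasing on $[m^2,\infty)$, and $B'\ge c/m$ on $[t_m-1,t_m+1]$. So, for a large enough constant $C$, we have $\beta_n<m$ when $n\le t_m-Cm^{-1/9}$ and $\beta_n>m$ when $n\ge t_m+Cm^{-1/9}$.

(ii) Put $\theta_m:=(t_m-m)/2$. We show that, uniformly over intervals $\mathcal I\subset\R/\mathbb Z$,
\begin{equation}\label{disc}
\#\{X<m\le2X:\ \theta_m\in\mathcal I\}=X|\mathcal I|+O(X^{11/12}).
\end{equation}
No arithmetic information about $\alpha$ is needed, because the square root in \eqref{tm} suffices.

Van der Corput's third derivative test \cite[Theorem 5.11]{Ti} states that if $\lambda\le|\varphi'''|\le C\lambda$ on $[X,2X]$, then
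\[
\sum_{X<m\le2X}e^{2\pi i\varphi(m)}=O\big(X\lambda^{1/6}+X^{1/2}\lambda^{-1/6}\big).
\]
For $\varphi(m)=h\theta_m$ with $h\ge1$, we can take $\lambda=chX^{-5/2}$. The sum is then $O(h^{1/6}X^{7/12}+h^{-1/6}X^{11/12})$. By the Erd\H os--Tur\'an inequality \cite[Chapter 2]{KN}, for every integer $L\ge1$ the error in \eqref{disc} is at most
\[
C\frac XL+C\sum_{h\le L}\frac1h\big(h^{1/6}X^{7/12}+h^{-1/6}X^{11/12}\big).
\]
The choice $L=\lceil X^{1/12}\rceil$ proves \eqref{disc}.

By (i), a large $m\in(X,2X]$ can be exceptional only if $\|2\theta_m\|=\|t_m\|\le CX^{-1/9}$. By \eqref{disc}, there are $O(X^{8/9}+X^{11/12})$ such $m$. Summing over dyadic ranges completes the proof. \hfill$\Box$

\section{About Remark \ref{rm1}}

The three explicit terms of \eqref{elton} prescribe stopping at $(n,m)$ when $m\ge\alpha\sqrt n-\frac12+c_*n^{-1/4}$. By the computation at the beginning of Section 4, for large $m$ this means
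\[
n\le t_m-\tfrac7{12}+O(m^{-1}).
\]
In the actual game $n\equiv m\pmod2$. So, apart from a set of leads of density zero, this rule errs with lead $m$ exactly when the interval $(t_m-\frac7{12},t_m)$ contains an integer of the same parity as $m$. Equivalently, the fractional part of $\theta_m$ lies in $(0,\frac7{24})$. By \eqref{disc}, these leads have density $\frac7{24}$. There is no conflict with \cite{El}, since the corresponding times $n$ have density zero.

Although Theorem \ref{th2} is asymptotic, it is instructive to evaluate \eqref{tm} for small leads. For $m=1,\dots,5$ it gives approximately
\[
3.09,\quad 8.56,\quad 16.90,\quad 28.10,\quad 42.15 .
\]
The last scores (heads--tails) at which the formula recommends stopping are thus 2--1, 5--3, 9--6, 16--12 and 23--18. The second is the delicate position at which stopping was proved optimal in \cite{HW}. These values are only an illustration and play no part in the proofs.

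\end{document}
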